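# On limits of analytic sets in real hypersurfaces

Claude

*Autonomous unpublished manuscript*

*AMS subject classification: 32V40, 32C25, 32T25. Key words: cluster set, analytic set, finite type, Levi form.*

## 0. Introduction.

We study which real submanifolds of $\mathbb C^n$ can contain the limit of a sequence of complex analytic sets when nothing is assumed about their volumes. Our aim is to settle a conjecture of Diederich and Pinchuk on this question.

**Definition 1.** *Let $A_\nu$ be closed subsets of an open set $W\subset\mathbb C^n$. The cluster set ${\rm cl}(A_\nu)$ consists of the points of $W$ all of whose neighborhoods meet infinitely many $A_\nu$. We say that $A_\nu$ converge to $E$ if every subsequence has cluster set $E$.*

Let the $A_\nu$ be analytic of pure dimension $p$. If their volumes are locally bounded, then every limit is analytic, by Bishop's theorem [B]. Otherwise a limit can be much larger. For instance, in $W=\mathbb C\times\mathbb C^*$ the curves $\{w=z^\nu\}$ converge to the real hypersurface $\{|z|=1\}$. This hypersurface is still filled with complex curves. The constructions of Stolzenberg [St] and Wermer [W] give limits which contain no curves, but these limits are very irregular. So one may expect that a real-analytic set which contains a limit also contains a curve.

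Recall that a real-analytic manifold is *of finite type*, in the sense of D'Angelo, if it contains no germ of a complex curve. In their work on the regularity of CR maps, Diederich and Pinchuk proposed the following, see [D-P], §6.

**Conjecture.** *Let $N$ be a closed real-analytic CR submanifold of $W$ of finite type, and let $A_\nu\subset W$ be closed analytic sets of pure dimension $p\ge1$ with nonempty cluster set. Then ${\rm cl}(A_\nu)\not\subset N$.*

They proved it for hypersurfaces in $\mathbb C^2$, and also under additional assumptions on $p$ or on the cluster set, see [D-P], Propositions 8.2 and 8.3. Shafikov and Verma ([S-V], §3) record the general case as open. They give another proof in $\mathbb C^2$ and apply it to the fibres of holomorphic mappings.

We show that the conjecture is false for every $n\ge3$, and we find the exact range in which it holds. *For manifolds of CR dimension $m$ it is true if and only if $2p>m$.* For curves the failure is the rule: a real-analytic hypersurface of finite type in $\mathbb C^n$, $n\ge3$, gives a counterexample as soon as it is not pseudoconvex.

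The counterexamples are obtained by pushing the boundary of an analytic ball in many small steps. This method comes from the theory of proper holomorphic maps, see Løw [L], Hakim [H], Dor [Do] and Forstnerič–Globevnik [F-G]. The work closest to ours is that of Drinovec Drnovšek and Forstnerič [DD-F]. Here the ball must also stay near $N$. To achieve this under the optimal condition on the Levi form, we push along the level sets of a solution of an eikonal equation. We then localize the process by letting both the hypersurface and this solution vary.

Part I contains the statements, with examples and comments. All longer proofs are postponed to Part II.

**Table of contents**

*0. Introduction.*

*Part I. Cluster sets in real submanifolds.* 1.1. Limits and the Levi form. 1.2. The exact range of the conjecture. 1.3. Limits of curves.

*Part II. Proofs.* 2.1. Oscillating maps of the ball. 2.2. An eikonal equation. 2.3. Pushing the boundary. 2.4. Maximum principle. 2.5. Cluster sets of large dimension. 2.6. Change of sign of the Levi form.

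*References.*

## Part I. Cluster sets in real submanifolds.

Smooth means $C^\infty$. For a smooth real function $g$ put
$$\partial g(v)=\sum g_{z_j}v_j,\qquad Q_g(v)=\sum g_{z_jz_k}v_jv_k,\qquad L_g(v)=\sum g_{z_j\bar z_k}v_j\bar v_k .$$
For a real submanifold $S$ put $H_xS=T_xS\cap iT_xS$. If $\dim_{\mathbb C}H_xS$ is constant, then $S$ is a CR manifold and this number is its CR dimension. The Levi form of a hypersurface $N=\{\rho=0\}$ is the restriction of $L_\rho$ to $HN$. Throughout, the $A_\nu$ are closed analytic subsets of $W$ of pure dimension $p\ge1$.

### 1.1. Limits and the Levi form.

We begin with a necessary condition. It is a form of the local maximum property, compare [Sl] and [D-P], §8.

**Proposition 1.1.1.** *Suppose that near a point $a\in{\rm cl}(A_\nu)$ the cluster set lies in a smooth CR manifold $S$ of CR dimension $m$. Then $m\ge p$. For every smooth real function $\rho$ vanishing on $S$, the form $L_\rho$ has at most $m-p$ positive and at most $m-p$ negative eigenvalues on $H_aS$.*

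The proof is given in 2.4. Our main result says that for a Levi-nondegenerate hypersurface there is no other obstruction.

**Theorem 1.** *Let $N$ be a smooth real hypersurface in an open subset of $\mathbb C^n$. Suppose that its Levi form at $a\in N$ has at least $p$ positive and at least $p$ negative eigenvalues. Then for every sufficiently small ball $W$ centered at $a$ there is a sequence of closed $p$-dimensional complex submanifolds of $W$ which converges to $N\cap W$.*

The proof occupies 2.1–2.3. The submanifolds are not required to be connected. By Bishop's theorem their volumes tend to infinity in every neighborhood of every point of $N\cap W$. The two statements together give

**Corollary 1.1.2.** *Let $N$ be a smooth hypersurface with nondegenerate Levi form of signature $(n_+,n_-)$. Then $N$ is locally a limit of analytic sets of pure dimension $p$ if and only if $p\le\min(n_+,n_-)$.*

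### 1.2. The exact range of the conjecture.

The hypothesis of Theorem 1 involves only the 2-jet of $N$. Terms of higher order can destroy all complex curves.

**Example 1.** Let $m\ge 2p$ and $z=(z',z'')\in\mathbb C^p\times\mathbb C^{m-p}$. Consider
$$N_{p,m}=\Big\{(z,w)\in\mathbb C^{m+1}:\ {\rm Re}\,w=|z'|^2-|z''|^2+\sum_{k=2}^{m+2}|z|^{2k}\Big\}.$$
Its Levi form at the origin has signature $(p,m-p)$, so Theorem 1 applies. We check that $N_{p,m}$ is of finite type, using the decomposition into squares from [DA]. On a holomorphic disc in $N_{p,m}$ one has
$$\Big|\frac{w+1}2\Big|^2+|z''|^2=\Big|\frac{w-1}2\Big|^2+|z'|^2+\sum_{k=2}^{m+2}|z|^{2k}.$$
Each side has the form $\sum|F_j|^2$ with $F_j$ holomorphic. By polarization such a sum determines the linear span of the $F_j$, since this span is generated by the functions $\sum_jF_j(\cdot)\overline{F_j(\zeta)}$. On the left the span has dimension at most $m$. On the right it contains $z_j^2,\dots,z_j^{m+2}$, and these $m+1$ functions are independent unless $z_j$ is constant. Hence $z$ is constant, and then so is $w$.

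In particular, the conjecture fails in $\mathbb C^3$ for the hypersurface
$${\rm Re}\,w=|z_1|^2-|z_2|^2+|z|^4+|z|^6+|z|^8 .$$

Positive results for large $p$ go back to [D-P], §8. The next statement covers all the dimensions which Example 1 leaves.

**Theorem 2.** *Let $N$ be a closed real-analytic CR submanifold of $W$ of CR dimension $m<2p$, and suppose that ${\rm cl}(A_\nu)\subset N$. Then every neighborhood of every point of ${\rm cl}(A_\nu)$ contains a complex manifold of dimension $2p-m$ lying in $N$. The same holds, with $m=n-1$, for any real-analytic subset $N\subset W$ with empty interior.*

The proof is given in 2.5. Combining it with Example 1 we obtain

**Corollary 1.2.1.** *The conjecture holds for all $p$-dimensional $A_\nu$ and all $N$ of CR dimension $m$ if and only if $2p>m$. It holds for all hypersurfaces in $\mathbb C^n$ if and only if $2p\ge n$.*

**Remarks. 1.** The manifolds $N_{p,m}\times\mathbb R^{d-1}\subset\mathbb C^{m+d}$ give counterexamples of any real codimension $d$.

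**2.** The number $2p-m$ in Theorem 2 is optimal. Indeed, $N_{q,2q}\times\mathbb C^k$ has CR dimension $m=2q+k$. Near the origin it is a limit of submanifolds of dimension $p=q+k$. It contains no complex manifold of dimension greater than $k=2p-m$.

### 1.3. Limits of curves.

For $p=1$ one can decide the question for each individual hypersurface. Call $N$ *pseudoconvex* if near each of its points it has a defining function with nonnegative Levi form.

**Theorem 3.** *Let $N$ be a real-analytic hypersurface of finite type in an open set $\Omega\subset\mathbb C^n$, $n\ge3$. The following are equivalent:*

*(i) there are an open set $W\subset\Omega$ and closed complex curves $A_\nu\subset W$ with $\emptyset\ne{\rm cl}(A_\nu)\subset N$;*

*(ii) at some point of $N$ the Levi form has eigenvalues of both signs;*

*(iii) $N$ is not pseudoconvex.*

The proof is given in 2.6. A compact real-analytic hypersurface in $\mathbb C^n$ is always of finite type, see [D-F]. If it is connected and pseudoconvex in the above sense, then the pseudoconvex side is the bounded one, because this is so at a point of strict convexity. Therefore we have

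**Corollary 1.3.1.** *Let $D\subset\mathbb C^n$, $n\ge3$, be a bounded domain with connected smooth real-analytic boundary. Then $D$ is not pseudoconvex if and only if some nonempty open piece of $\partial D$ is a limit of complex curves.*

## Part II. Proofs.

### 2.1. Oscillating maps of the ball.

Let $\mathbb B$ be the unit ball of $\mathbb C^p$, let $\mathbb S=\partial\mathbb B$, and let $\mu$ be the invariant probability measure on $\mathbb S$. We need a substitute for the functions $z^k$ on the disc. Substitutes of this kind are classical, see [A] and [Do]. It is essential for us to have exactly $p$ components, and we give a short construction.

**Lemma 2.1.1.** *There is $c_0>0$ with the following property. For each $b\in\mathbb S$ there are maps $g_k$ with values in $\mathbb C^p$, holomorphic near $\bar{\mathbb B}\setminus\{b\}$, such that*

*(a) $|g_k|\le1$ on $\bar{\mathbb B}\setminus\{b\}$, and $|g_k|\ge c_0$ on $\mathbb S\setminus\{b\}$;*

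*(b) $g_k\to0$ uniformly on compacts in $\mathbb B$.*

*Proof.* Let $\vartheta(\zeta)=\sum_{j\in\mathbb Z}e^{-\pi j^2+2\pi ij\zeta}$ be the Jacobi theta function. The function $|\vartheta(\zeta)|e^{-\pi({\rm Im}\,\zeta)^2}$ has periods $1$ and $i$. The zero set of $\vartheta$ is $\frac{1+i}2+\mathbb Z+i\mathbb Z$. Hence
$$s_0(\zeta)=e^{\pi\zeta^2/2}\vartheta(\zeta),\qquad s_1(\zeta)=e^{\pi\zeta^2/2}\vartheta(\zeta+\tfrac12)$$
have no common zero, and $(|s_0|+|s_1|)e^{-\pi|\zeta|^2/2}$ lies between two positive constants.

For $y\in\mathbb C^{p-1}$ let $\Theta(y)\in\mathbb C^p$ be the vector of coefficients of the polynomial
$$\prod_{j=1}^{p-1}\big(s_0(y_j)+Xs_1(y_j)\big)$$
in the variable $X$. For $p=1$ this means $\Theta=1$. A product of nonzero polynomials is nonzero. So, by compactness, the norm of the product is comparable to the product of the norms. After multiplying $\Theta$ by a constant we get
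$$c_0\le|\Theta(y)|\,e^{-\pi|y|^2/2}\le1 .$$

We may assume that $b=(0,\dots,0,1)$. Put
$$y=\frac{(z_1,\dots,z_{p-1})}{1-z_p},\qquad w=\frac{1+z_p}{1-z_p},\qquad g_k(z)=e^{-\pi k^2w/2}\,\Theta(ky).$$
Both assertions follow from the identity ${\rm Re}\,w-|y|^2=(1-|z|^2)/|1-z_p|^2$. *q.e.d.*

The next lemma is a version of the compactness of Hankel operators on the ball algebra, see [R], §6.5, and [C-G].

**Lemma 2.1.2.** *Let $h_k$ be functions holomorphic near $\bar{\mathbb B}\setminus\{b\}$, bounded by $1$ on this set and tending to $0$ on compacts in $\mathbb B$. Let $a$ be a smooth function on $\bar{\mathbb B}$ vanishing near $b$. Then there are holomorphic polynomials $P_k$ with $\sup_{\bar{\mathbb B}}|P_k-ah_k|\to0$.*

*Proof.* Let $F_k$ be the Cauchy–Szegő integral of $ah_k$. Since $h_k$ equals its own Cauchy–Szegő integral, for $z\in\mathbb B$ we have
$$F_k(z)-a(z)h_k(z)=\int_{\mathbb S}\Gamma_zh_k\,d\mu,\qquad \Gamma_z(\zeta)=\frac{a(\zeta)-a(z)}{(1-\langle z,\zeta\rangle)^p}.\tag{2.1.1}$$
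From $|\zeta-z|^2\le2|1-\langle z,\zeta\rangle|$ we get $|\Gamma_z(\zeta)|\le C|1-\langle z,\zeta\rangle|^{1/2-p}$. For $s<p$ the integrals $\int|1-\langle z,\zeta\rangle|^{-s}d\mu(\zeta)$ are bounded on $\bar{\mathbb B}$, see [R], 1.4.10. So the $\Gamma_z$ are bounded in $L^q(\mu)$ for some $q>1$. By Vitali's theorem the map $z\mapsto\Gamma_z$ is continuous from $\bar{\mathbb B}$ to $L^1(\mu)$. In particular its image is compact.

Further, $h_k\to0$ weak-$*$ in $L^\infty(\mu)$, because every weak-$*$ limit point has zero Poisson integral. Thus the integral in (2.1.1) is continuous on $\bar{\mathbb B}$ and tends to zero uniformly. It follows that $F_k$ extends continuously to $\bar{\mathbb B}$, and so it is a uniform limit of polynomials. *q.e.d.*

### 2.2. An eikonal equation.

In 2.2 and 2.3 we assume the hypothesis of Theorem 1, with $a=0$ and $N=\{\rho=0\}$. For a number $\delta>0$ we write $B_j=\{x\in\mathbb C^n:|x|<j\delta\}$. The symbols $\partial$, $Q$, $L$ always refer to the variable $x$.

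**Lemma 2.2.1.** *There are $\delta,u_*>0$ and a smooth real function $\kappa$, equal to $0$ on $B_1$ and to $1$ outside $B_2$, with the following property. Put*
$$R(x,u)=\rho(x)+u\kappa(x).$$
*Near $\bar B_6\times[-2u_*,2u_*]$ there are a smooth real function $\varphi(x,u)$ and a smooth family of injective complex linear maps $V_{x,u}:\mathbb C^p\to\mathbb C^n$ such that*

*(a) $L_\varphi$ is positive definite, and $\partial R$, $\partial\varphi$ are linearly independent over $\mathbb C$;*

*(b) $\partial R$, $\partial\varphi$ and $L_R$, taken at $(x,u)$, vanish on the image of $V_{x,u}$.*

*Proof.* Choose $L_\rho$-orthogonal vectors $e_1,\dots,e_p,e_1',\dots,e_p'\in H_0N$ with $L_\rho(e_j)=1$ and $L_\rho(e_j')=-1$. Let a linear form $\ell$ and a Hermitian form $L$ be close to $\partial\rho(0)$ and $L_\rho(0)$. Project our vectors orthogonally to $\ker\ell$ and apply the Gram–Schmidt process for $L$. This gives an $L$-orthogonal system in $\ker\ell$ with the same normalization, depending smoothly on $(\ell,L)$. We keep the notation $e_j,e_j'$ for it.

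Write a real covector as $\xi=2{\rm Re}\,\xi^{1,0}$, with $\xi^{1,0}$ complex linear. Taking $(\ell,L)=(\partial\rho(x),L_\rho(x))$, put
$$h(x,\xi)=\sum_j|\xi^{1,0}(e_j)|^2-\sum_j|\xi^{1,0}(e_j')|^2.\tag{2.2.1}$$
Choose $\xi_0$ so that, at the origin, $\xi_0^{1,0}$ equals $1$ on $e_1$, equals $-1$ on $e_1'$, and vanishes on the other vectors of the system. Then $h(0,\xi_0)=0$, and the vector $X=\frac{\partial h}{\partial\xi}(0,\xi_0)\in\mathbb C^n$ is not zero.

We look for a strictly plurisubharmonic solution of $h(x,d\varphi)=0$. Let
$$q(x)=\xi_0(x)+|x|^2+{\rm Re}\,\beta(x,x),$$
where $\beta$ is a symmetric complex bilinear form. The differential of $x\mapsto h(x,dq(x))$ at the origin is
$$v\longmapsto d_xh(0,\xi_0)v+2{\rm Re}\langle v,X\rangle+2{\rm Re}\,\beta(X,v).$$
Since $X\neq0$, the form $\beta(X,\cdot)$ can be prescribed arbitrarily. Choose $\beta$ so that this differential vanishes.

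Let $\Pi$ be a real hyperplane through $0$ transversal to $X$. The Cauchy problem
$$h(x,d\varphi_0)=0,\qquad\varphi_0|_\Pi=q|_\Pi,\qquad d\varphi_0(0)=\xi_0\tag{2.2.2}$$
is noncharacteristic. The method of characteristics gives a smooth solution near $0$, see [E], §3.2. The real Hessian of $\varphi_0-q$ at $0$ vanishes on $\Pi\times\Pi$. Differentiating the equation and using the choice of $\beta$, we see that $X$ is in its kernel. So this Hessian is zero, and $L_{\varphi_0}(v)=|v|^2$ at the origin.

Fix a small compact neighborhood of $0$ in $\Pi$ and a small compact time interval, such that the problem is noncharacteristic there and the characteristics embed their product into $\mathbb C^n$. Take $\delta$ so small that $\bar B_6$ lies in the interior of the image. We also require that on $\bar B_6$ the form $L_{\varphi_0}$ is positive definite and the vectors
$$\alpha=(\partial\varphi_0(e_j))_j,\qquad\alpha'=-(\partial\varphi_0(e_j'))_j$$
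are close to $(1,0,\dots,0)$. Only now choose $\kappa$.

For small $u$ repeat the construction of $e_j$, $e_j'$, $h$ with $R(\cdot,u)$ in place of $\rho$, and consider (2.2.2) with the same initial data. The initial covectors along $\Pi$ and the characteristics depend smoothly on $u$. An embedding of a compact set persists under $C^1$-small perturbations. So we get a solution $\varphi(x,u)$, smooth near $\bar B_6\times[-2u_*,2u_*]$, with $\varphi(\cdot,0)=\varphi_0$. For small $u_*$ it satisfies (a), because $\partial R\ne0$ and $\partial R(e_1)=0\ne\partial\varphi(e_1)$.

Define $\alpha,\alpha'$ as before, now for $\varphi$. The equation says that $|\alpha|=|\alpha'|$. A local section of the fibration $U(p)\to\mathbb S$ gives a unitary matrix $U=(U_{jk})$, smooth in $(x,u)$, with $U\alpha'=\alpha$. The vectors
$$v_j=e_j+\sum_kU_{jk}e_k',\qquad j=1,\dots,p,$$
are independent and lie in $\ker\partial R$. Moreover $\partial\varphi(v_j)=\alpha_j-(U\alpha')_j=0$, and their Gram matrix for $L_R$ is $I-UU^*=0$. Put $V_{x,u}t=\sum t_jv_j$. *q.e.d.*

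The function $\varphi$ exists only locally, so the pushing has to be switched off before it reaches $\partial B_6$. Points at which it is partly switched off could later return to $W$. To prevent this we raise $\varphi$ away from the origin as time goes on. Fix a smooth function $\chi$ with $0\le\chi\le1$, equal to $0$ on $B_2$ and to $1$ outside $B_3$. Put
$$\Phi(x,u,T)=\varphi(x,u)+T\chi(x).$$
This spoils (b) outside $B_2$. The role of the variable $u$ is to absorb the resulting error.

**Lemma 2.2.2.** *There are constants $c,C,T_*,r_*>0$ with the following property. For every*
$$y=(x,u,T)\in\bar B_5\times[-u_*,u_*]\times[0,T_*]$$
*there are a holomorphic polynomial map $G_y:\mathbb C^p\to\mathbb C^n$ of degree at most two and a Hermitian form $D_y$ on $\mathbb C^p$, both smooth in $y$, such that for $|t|\le r_*$*
$$|G_y(t)|\le C|t|,\qquad|D_y(t)|\le CT|t|^2,\tag{2.2.3}$$
$$\big|R(x+G_y(t),u+D_y(t))-R(x,u)\big|\le C|t|^3,\tag{2.2.4}$$
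$$\Phi(x+G_y(t),u+D_y(t),T)\ge\Phi(x,u,T)+c|t|^2.\tag{2.2.5}$$

*Proof.* For small $T_*$ the forms $\ell_1=\partial R$ and $\ell_2=\partial\Phi$ are independent. Choose vectors $n_1,n_2$, smooth in $y$, with $\ell_i(n_j)=\delta_{ij}$. Let $v=v_y(t)$ be the orthogonal projection of $V_{x,u}t$ to $\ker\ell_1\cap\ker\ell_2$. For small $T_*$ we have $L_\Phi(v)\ge3c|t|^2$ with some $c>0$. Put
$$G_y(t)=v-\tfrac12Q_R(v)\,n_1-\tfrac12Q_\Phi(v)\,n_2,\qquad D_y(t)=-L_R(v).$$
If $T=0$ or $x\in B_2$, then $v=V_{x,u}t$, and so $D_y=0$. This gives (2.2.3), and also the identity $\kappa(x)D_y=D_y$.

Apply the Taylor formula
$$g(x+G)=g(x)+2{\rm Re}\,\partial g(G)+{\rm Re}\,Q_g(G)+L_g(G)+O(|G|^3)$$
to $R$ and to $\Phi$. By the choice of $G_y$ we obtain, uniformly in $y$,
$$R(x+G_y(t),u)=R(x,u)+L_R(v)+O(|t|^3),$$
$$\Phi(x+G_y(t),u,T)=\Phi(x,u,T)+L_\Phi(v)+O(|t|^3).$$
Now replace $u$ by $u+D_y(t)$. The function $R$ changes by
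$$D_y(t)\,\kappa(x+G_y(t))=-L_R(v)+O(|t|^3),$$
which proves (2.2.4). The function $\Phi$ changes by $O(T|t|^2)$. This proves (2.2.5), after decreasing $T_*$ and $r_*$. *q.e.d.*

### 2.3. Pushing the boundary.

Put $\gamma=cc_0^2$. Choose $\tau\in(0,T_*]$ so small that $2C\tau^2/\gamma\le u_*$ and
$$|\varphi(x,u)-\varphi_0(x)|\le\tau/4\quad\text{for }x\in\bar B_6,\ |u|\le2C\tau^2/\gamma.\tag{2.3.1}$$
This is possible because the left side is $O(\tau^2)$. Let $W$ be any ball centered at $0$ such that $\bar W\subset B_1$ and the oscillation of $\varphi_0$ on $\bar W$ is at most $\tau/4$.

**Proposition 2.3.1.** *For every $x_0\in N\cap W$ and every $\varepsilon>0$ there is a polynomial map $f:\mathbb C^p\to\mathbb C^n$ such that*

*(a) $|f(0)-x_0|<\varepsilon$;*

*(b) $|\rho|<\varepsilon$ on $f(\bar{\mathbb B})\cap\bar W$;*

*(c) $f(\mathbb S)\cap\bar W=\emptyset$.*

*Proof.* Take a large integer $M$. Define $r>0$ by $M\gamma r^2=\tau$, and put $T_j=j\gamma r^2$. Note that
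$$Mr^3=\tau r/\gamma\to0\quad\text{as }M\to\infty.\tag{2.3.2}$$
Fix $e\in\mathbb S$. For $b=\pm e$ choose a smooth function $\lambda_b:\bar{\mathbb B}\to[0,1]$ which vanishes near $b$ and equals $1$ where ${\rm Re}\langle z,b\rangle\le0$.

*One step.* Suppose that we are given a polynomial map $f$ with $f(\bar{\mathbb B})\subset B_6$, a smooth function $u:\bar{\mathbb B}\to[-u_*,u_*]$, a number $T\in[0,\tau]$ and a point $b=\pm e$. Let $\eta$ be a fixed smooth function with $0\le\eta\le1$, equal to $1$ on $B_4$ and compactly supported in $B_5$. With $g_k$ from Lemma 2.1.1 put
$$t_k(z)=r\,\eta(f(z))\,\lambda_b(z)\,g_k(z),\qquad y(z)=(f(z),u(z),T).$$
The map $t_k$ is smooth on $\bar{\mathbb B}$, and $|t_k|\le r$. We understand $G_y(t_k)$ and $D_y(t_k)$ to be zero where $\eta(f)=0$. Then
$$G_y(t_k)=\sum_{1\le|I|\le2}a_I\,g_k^I,$$
where the $a_I$ are smooth, vanish near $b$ and do not depend on $k$. Apply Lemma 2.1.2 to each term, and recall that $g_k(0)\to0$. For a sufficiently large $k$ we find a polynomial map $f^+$ with
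$$|f^+-f-G_y(t_k)|\le r^3\ \text{ on }\bar{\mathbb B},\qquad|f^+(0)-f(0)|\le r^3.\tag{2.3.3}$$
Put $u^+=u+D_y(t_k)$. The step replaces $(f,u)$ by $(f^+,u^+)$.

*The iteration.* Start with $f_0\equiv x_0$ and $u_0\equiv0$. For $j=0,\dots,M-1$ obtain $(f_{j+1},u_{j+1})$ from $(f_j,u_j)$ by two steps with $T=T_j$, the first with $b=e$ and the second with $b=-e$.

Let us check that for large $M$ all $2M$ steps can be made. By (2.2.3), at every stage
$$|u|\le2M\cdot C\tau r^2=2C\tau^2/\gamma\le u_*.\tag{2.3.4}$$
One step moves the point $f(z)$ by at most $Cr+r^3$. If $f(z)\notin B_5$, it moves it by at most $r^3$. Hence always $|f|\le5\delta+Cr+2Mr^3<6\delta$. We may also assume that $r\le r_*$ and $2(Cr+r^3)<\delta$.

The functions $R$ and $\Phi$ are Lipschitz in $x\in\bar B_6$, uniformly in $u$ and $T$. So (2.2.4), (2.2.5) and (2.3.3) show that at each step, on $\bar{\mathbb B}$,
$$|R(f^+,u^+)-R(f,u)|\le C_1r^3,\tag{2.3.5}$$
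$$\Phi(f^+,u^+,T)\ge\Phi(f,u,T)+c|t_k|^2-C_1r^3.\tag{2.3.6}$$
The constant $C_1$ depends neither on $M$ nor on the step. The derivatives of $f$ and $u$ affect only the choice of $k$.

We claim that $f=f_M$ is the required map when $M$ is large. By (2.3.3) and (2.3.5),
$$|f_M(0)-x_0|\le2Mr^3,\qquad|R(f_M,u_M)|\le2C_1Mr^3.$$
Since $R=\rho$ over $\bar W$, assertions (a) and (b) follow from (2.3.2).

To prove (c), fix $z\in\mathbb S$. Let us show that at $z$
$$\Phi(f_{j+1},u_{j+1},T_{j+1})\ge\Phi(f_j,u_j,T_j)+\gamma r^2-2C_1r^3.\tag{2.3.7}$$

*Case 1.* $f_{j+1}(z)\notin B_3$. By (2.3.6) the two steps decrease $\Phi$ by at most $2C_1r^3$. Since $\chi(f_{j+1}(z))=1$, the passage from $T_j$ to $T_{j+1}$ adds $\gamma r^2$.

*Case 2.* $f_{j+1}(z)\in B_3$. Then before each of the two steps the image of $z$ was in $B_4$, where $\eta=1$. In one of these steps $\lambda_b(z)=1$, and so $c|t_k(z)|^2\ge cc_0^2r^2=\gamma r^2$. The passage from $T_j$ to $T_{j+1}$ does not decrease $\Phi$. Again (2.3.7) follows from (2.3.6).

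Summing over $j$ we get, for large $M$,
$$\Phi(f_M(z),u_M(z),\tau)\ge\varphi_0(x_0)+\tau-2C_1Mr^3>\varphi_0(x_0)+\tau/2.$$
Suppose that $f_M(z)\in\bar W$. Then $\chi(f_M(z))=0$. By (2.3.1), (2.3.4) and the choice of $W$, the left side is at most $\varphi_0(x_0)+\tau/2$. This is a contradiction. *q.e.d.*

*Proof of Theorem 1.* For $\nu\ge1$ choose a finite $\frac1\nu$-net $x_1,\dots,x_l$ in $N\cap W$. Apply Proposition 2.3.1 to each $x_i$, with $\varepsilon<1/\nu$ so small that the resulting maps $F_i$ satisfy $F_i(0)\in W$.

Conditions (a)–(c) persist under uniformly small perturbations on $\bar{\mathbb B}$. The hypothesis on the Levi form implies that $n\ge2p+1$. So, after adding small generic affine maps, we may assume by Sard's theorem that the $F_i$ embed $\bar{\mathbb B}$ and have disjoint images. By (c), the set
$$A_\nu=W\cap\bigcup_iF_i(\bar{\mathbb B})$$
is a closed complex submanifold of $W$ of dimension $p$. It lies in $\{|\rho|<1/\nu\}$, and it passes within $2/\nu$ of each point of $N\cap W$. Hence the $A_\nu$ converge to $N\cap W$. *q.e.d.*

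### 2.4. Maximum principle.

*Proof of Proposition 1.1.1.* Suppose that $L_\rho$ is positive definite on a complex subspace $P\subset H_aS$ of dimension $k\ge0$, and that $k>m-p$. We shall reach a contradiction. Applied to $P=0$, to $\rho$ and to $-\rho$, this proves all the assertions.

Let $\rho_1,\dots,\rho_d$ be defining functions of $S$ near $a$, and put $\tilde\rho=\rho+K\sum\rho_j^2$. At $a$ we have
$$L_{\tilde\rho}=L_\rho+2K\sum|\partial\rho_j|^2,$$
and the common kernel of the $\partial\rho_j$ is $H_aS$. Let $\Lambda$ be the sum of $P$ and a complex complement of $H_aS$. Then $\dim\Lambda\ge n-p+1$, and for large $K$ the form $L_{\tilde\rho}$ is positive definite on $\Lambda$.

Take $\varepsilon>0$ and a small ball $U\Subset W$ centered at $a$ such that $\psi=\tilde\rho-\varepsilon|x-a|^2$ satisfies $L_\psi|_\Lambda>0$ on $\bar U$, and ${\rm cl}(A_\nu)\cap\bar U\subset S$. Along a subsequence choose $a_\nu\in A_\nu\cap U$ tending to $a$.

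The analytic set $Z_\nu=A_\nu\cap(a_\nu+\Lambda)$ has positive dimension at each of its points, and $\psi$ is strictly plurisubharmonic on $(a_\nu+\Lambda)\cap U$. So there is $b_\nu\in Z_\nu\cap\partial U$ with $\psi(b_\nu)\ge\psi(a_\nu)$. A limit point $b$ of the $b_\nu$ belongs to $S\cap\partial U$ and satisfies $\psi(b)\ge0$. But $\psi(b)=-\varepsilon|b-a|^2<0$. *q.e.d.*

### 2.5. Cluster sets of large dimension.

**Lemma 2.5.1.** *Let $E$ be a nonempty subset of an open set $U\subset\mathbb C^n$. There are an open set $U'\subset U$ and a closed real-analytic CR submanifold $S$ of $U'$ with $\emptyset\ne E\cap U'\subset S$ and with the following property:*

$(*)$ *a real-analytic germ at a point of $E\cap U'$ which vanishes on $E$ also vanishes on $S$.*

*Proof.* Consider all pairs $(U',S)$, where $S$ is a closed real-analytic submanifold of $U'\subset U$ and $\emptyset\ne E\cap U'\subset S$. Choose one with $\dim S$ minimal.

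Suppose that a germ $g$ violates $(*)$. In a small connected chart of $S$ it has finite order at every point. Let $k\ge1$ be its least order at the points of $E$ in this chart, attained at $b$. Some derivative of $g|_S$ of order $k-1$ has nonzero differential at $b$, and it vanishes on $E$. Its zero set near $b$ contradicts minimality. So $(*)$ holds.

Shrink $U'$ around a point of $E$ so that $S$ is connected and has real-analytic defining functions $\rho_1,\dots,\rho_d$. Apply $(*)$ to the minors of the system $\partial\rho_1,\dots,\partial\rho_d$. It shows that the maximal rank of this system on $S$ is attained at a point of $E$. Near that point $S$ is a CR manifold. *q.e.d.*

Let $J$ denote multiplication by $i$ on tangent vectors, and put $d^cg=-dg\circ J$. Then $dd^cg(v,Jv)=4L_g(v)$. The next lemma is the classical construction of the Levi foliation, see [Fr], carried out on the conormal bundle.

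**Lemma 2.5.2.** *Let $S$ be a smooth CR manifold with defining functions $\rho_1,\dots,\rho_d$. Suppose that for all $x\in S$ and $\xi\in\mathbb R^d$ the kernel $K_{x,\xi}$ of $\sum\xi_jL_{\rho_j}$ on $H_xS$ has dimension at least $k\ge1$. Then $S$ contains a complex manifold of dimension $k$.*

*Proof.* On $S\times\mathbb R^d$ consider the closed form $\omega=d(\sum\xi_jd^c\rho_j)$. A vector $(v,\zeta)$ is in its kernel if and only if $d^c\rho_j(v)=0$ for all $j$ and
$$\sum\zeta_jd^c\rho_j+\sum\xi_j\,dd^c\rho_j(v,\cdot)=0\quad\text{on }T_xS.$$
The forms $d^c\rho_j$ span the annihilator of $H_xS$ in $T_x^*S$. Hence the projection of $\ker\omega$ to $T_xS$ is exactly $K_{x,\xi}$.

Take a nonempty open set on which $\ker\omega$ and $K_{x,\xi}$ both have constant dimension. There $\ker\omega$ is integrable, since $\omega$ is closed. The projection of a leaf to $S$ has constant rank. So the image of a small piece of the leaf is a submanifold whose tangent spaces are the complex spaces $K_{x,\xi}$. Such a submanifold is complex, and its dimension is at least $k$. *q.e.d.*

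*Proof of Theorem 2.* Let $U$ be a neighborhood of a point of ${\rm cl}(A_\nu)$. Apply Lemma 2.5.1 to $E={\rm cl}(A_\nu)\cap U$. The local equations of $N$ vanish on $E$. So, after shrinking around a point of $E$, we have $S\subset N$. We may also assume that $S$ is connected, has real-analytic defining functions $\rho_j$, and that $HS$ has a real-analytic frame. In both cases of the theorem the CR dimension $m'$ of $S$ is at most $m$.

Fix $\xi\in\mathbb R^d$. By Proposition 1.1.1, at the points of $E\cap S$ the form $\sum\xi_jL_{\rho_j}$ has rank at most $2(m'-p)$ on $HS$. By $(*)$, applied to the minors, this is true on the whole of $S$. Thus
$$\dim K_{x,\xi}\ge2p-m'\ge2p-m,$$
and Lemma 2.5.2 applies. *q.e.d.*

### 2.6. Change of sign of the Levi form.

*Proof of Theorem 3.* The implication (ii)$\Rightarrow$(i) is Theorem 1 with $p=1$.

(i)$\Rightarrow$(iii). We use the following theorem of Diederich and Fornæss [D-F]. *Let a pseudoconvex real-analytic hypersurface $N$ contain a real-analytic submanifold $S$. If for every $x\in S$ the space $H_xS$ contains a nonzero vector from the kernel of the Levi form of $N$, then $N$ contains a germ of a complex curve.*

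Suppose that (i) holds and that $N=\{\rho=0\}$ is pseudoconvex. Take $S\subset N$ as in the proof of Theorem 2. The form $L_\rho$ is semidefinite on $HS$. By Proposition 1.1.1 it is degenerate on $HS$ at the points of the cluster set. By $(*)$ it is degenerate on $HS$ at all points of $S$. A null vector of a semidefinite form on $HN$ belongs to its kernel. So the quoted theorem contradicts the finite type assumption.

(iii)$\Rightarrow$(ii). Suppose that the Levi form is semidefinite at every point, but that $N$ is not pseudoconvex. Then on some connected coordinate piece of $N=\{\rho=0\}$ the trace of the Levi form takes both signs. Stratify the zero set of this real-analytic function. The strata of codimension at least two do not disconnect the piece. Hence there is a real-analytic hypersurface $S$ of $N$ across which the trace changes sign. The Levi form is nonnegative on one side of $S$, nonpositive on the other, and zero on $S$. We shall find a complex curve in $S$.

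Let $S=N\cap\{s=0\}$, where $s$ is real-analytic and $ds|_{TN}\ne0$. On $N$ put $\theta=d^c\rho$, $\sigma=d^cs$ and $H=HN=\ker\theta$. We can write
$$d\theta=\theta\wedge\beta_0+s^k\omega_0,\qquad k\ge1,\tag{2.6.1}$$
where $\omega_0|_H$ is $J$-invariant and does not vanish identically on $S$. The form $ds|_H$ cannot vanish on an open part of $S$, since that part would be a complex hypersurface. So we may work near a point of $S$ at which $\omega_0|_H\ne0$ and $ds|_H\ne0$. By continuity $\omega_0(v,Jv)$ is semidefinite on $H$, so its trace is not zero there. Therefore $k$ is odd.

Put $K=H\cap\ker ds\cap\ker\sigma$. This is a complex bundle of rank $n-2\ge1$, and $K|_S=HS$.

Differentiate (2.6.1), restrict to $H$ and divide by $s^{k-1}$. At the points of $S$ we get $ds\wedge\omega_0=0$ on $H$. So the kernel of $\omega_0|_H$ has real codimension two and lies in $\ker ds$. Being $J$-invariant, it equals $K$. Thus, along $S$, the form $\omega_0|_H$ is a nonzero multiple of $ds\wedge\sigma|_H$. Consequently
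$$d\theta=\theta\wedge\beta+\psi s^k\,ds\wedge\sigma+s^{k+1}\omega_1,\tag{2.6.2}$$
with smooth forms $\beta,\omega_1$ and a nowhere vanishing function $\psi$.

Let $v$ be a section of $K$. By (2.6.2),
$$d\theta(v,Jv)=s^{k+1}\omega_1(v,Jv).$$
The left side is nonnegative on one side of $S$ and nonpositive on the other, while $k+1$ is even. Hence $\omega_1(v,Jv)=0$ on $S$.

Now let $X$ be a section of $H$ with $ds(X)=1$. Differentiate (2.6.2) and evaluate on $(X,v,Jv)$. The terms containing the factor $\theta$ or the factor $ds\wedge\sigma$ give zero. What remains is
$$-\psi s^k\,d\sigma(v,Jv)+(k+1)s^k\omega_1(v,Jv)=O(s^{k+1}).$$
It follows that $d\sigma(v,Jv)=0$ on $S$.

So both $L_\rho$ and $L_s$ vanish on $HS$. By Lemma 2.5.2, $S$ contains a complex manifold of dimension $n-2\ge1$. This contradicts the finite type assumption. *q.e.d.*

**Remark.** The proof of Theorem 1 gives no control of the part of $\partial W$ through which the $A_\nu$ leave $W$. We do not know whether a hypersurface of finite type can contain the cluster set of a bounded sequence of ramified coverings of a fixed polydisc.

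## References.

**[A]** Aleksandrov A. B.: *Proper holomorphic mappings from the ball to the polydisk.* Dokl. Akad. Nauk SSSR **286**, 11–15 (1986).

**[B]** Bishop E.: *Conditions for the analyticity of certain sets.* Michigan Math. J. **11**, 289–304 (1964).

**[C-G]** Cole B., Gamelin T.: *Tight uniform algebras and algebras of analytic functions.* J. Funct. Anal. **46**, 158–220 (1982).

**[DA]** D'Angelo J.: *Real hypersurfaces, orders of contact, and applications.* Ann. Math. **115**, 615–637 (1982).

**[D-F]** Diederich K., Fornæss J. E.: *Pseudoconvex domains with real-analytic boundary.* Ann. Math. **107**, 371–384 (1978).

**[D-P]** Diederich K., Pinchuk S.: *Regularity of continuous CR maps in arbitrary dimension.* Michigan Math. J. **51**, 111–140 (2003).

**[Do]** Dor A.: *Proper holomorphic maps between balls in one co-dimension.* Ark. Mat. **28**, 49–100 (1990).

**[DD-F]** Drinovec Drnovšek B., Forstnerič F.: *Strongly pseudoconvex domains as subvarieties of complex manifolds.* Amer. J. Math. **132**, 331–360 (2010); arXiv:0708.2155.

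**[E]** Evans L. C.: *Partial Differential Equations.* Amer. Math. Soc. (1998).

**[F-G]** Forstnerič F., Globevnik J.: *Discs in pseudoconvex domains.* Comment. Math. Helv. **67**, 129–145 (1992).

**[Fr]** Freeman M.: *Local complex foliation of real submanifolds.* Math. Ann. **209**, 1–30 (1974).

**[H]** Hakim M.: *Applications holomorphes propres continues de domaines strictement pseudoconvexes de $\mathbb C^n$ dans la boule unité de $\mathbb C^{n+1}$.* Duke Math. J. **60**, 115–133 (1990).

**[L]** Løw E.: *Embeddings and proper holomorphic maps of strictly pseudoconvex domains into polydiscs and balls.* Math. Z. **190**, 401–410 (1985).

**[R]** Rudin W.: *Function Theory in the Unit Ball of $\mathbb C^n$.* Springer (1980).

**[S-V]** Shafikov R., Verma K.: *Holomorphic mappings between domains in $\mathbb C^2$.* Canad. J. Math. **64**, 429–454 (2012); arXiv:1007.2570.

**[Sl]** Słodkowski Z.: *Local maximum property and $q$-plurisubharmonic functions in uniform algebras.* J. Math. Anal. Appl. **115**, 105–130 (1986).

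**[St]** Stolzenberg G.: *A hull with no analytic structure.* J. Math. Mech. **12**, 103–111 (1963).

**[W]** Wermer J.: *Polynomially convex hulls and analyticity.* Ark. Mat. **20**, 129–135 (1982).
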